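\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\pt}[4]{(\langle #1,#2\rangle,\langle #3,#4\rangle)}

\title{Tightness in products of fans at singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove in ZFC that there is a Moore space of singular cardinality that is not collectionwise Hausdorff, although all of its smaller subspaces are metrizable. The space comes from a $(\theta,\theta)$-good subset of the square of the $\theta$-fan, which we construct for every $\theta$ below the first weakly inaccessible with $\cov(\omega,\theta)=\theta$. We also determine exactly which pairs $(\theta,\lambda)$ can be given a good set by forcing, and under CH we characterize $(\theta,\theta)$-good sets by countably complete ultrafilters. Under GCH this yields a complete list of good pairs below the first measurable cardinal.
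\end{abstract}

\section{Introduction}

The fan $F_A$ over a set $A$ consists of the isolated points $\langle a,m\rangle\in A\times\omega$ and one more point $\infty$. The basic neighborhoods of $\infty$ are the sets $\{\infty\}\cup\{\langle a,m\rangle:m\ge f(a)\}$, for $f\in\omega^A$. A single fan has countable tightness. The tightness of $F_A\times F_B$ is determined by the sets of isolated points that accumulate at $(\infty,\infty)$; see \cite{LL}.

Let $Z\subseteq(A\times\omega)\times(B\times\omega)$, $P\subseteq A$ and $Q\subseteq B$. Integer-valued functions $f,g$ \emph{separate $Z$ on $P\times Q$} if no $\pt ambn\in Z$ with $a\in P$ and $b\in Q$ has both $m\ge f(a)$ and $n\ge g(b)$. We call $Z$ \emph{separated} if some pair of functions separates it on $A\times B$, that is, if $(\infty,\infty)\notin\overline Z$.

\begin{Definition}
Let $\lambda\le\theta$ be infinite cardinals, and suppose that $Z$ is not separated.
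\begin{enumerate}
\item[(a)] $Z$ is \emph{$(\theta,\lambda)$-good} if $|A|=\theta$, $|B|=\lambda$, and $Z$ is separated on $P\times B$ whenever $|P|<\theta$ and on $A\times Q$ whenever $|Q|<\lambda$.
\item[(b)] $Z$ is \emph{$\theta$-critical} if $|A|,|B|\le\theta$ and $Z$ is separated on $P\times Q$ whenever $|P|,|Q|<\theta$.
\end{enumerate}
\end{Definition}

Clause (a) rewords the definition used by Brendle and LaBerge \cite{BL}. Good sets correspond to first countable spaces in which the property of being collectionwise Hausdorff (cwH) first fails at $\theta$ \cite{LL,EGKTT}. Whether such spaces must exist is a problem of Fleissner. At regular cardinals they have been obtained from non-reflecting stationary sets and from square sequences; see \cite{BL,T}. At singular cardinals one might expect compactness. It holds for free abelian groups and transversals by Shelah's theorem \cite{S75}, and it is a step in Fleissner's proof that normal first countable spaces are cwH in $L$; see \cite{F}. Counterexamples at singular cardinals were found by Fleissner and Shelah \cite{FS}, by Koszmider \cite{K}, and in \cite{BL}. All of these are consistency results.

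We show that singular compactness fails outright. As in \cite{BL}, $\cov(\omega,\theta)$ is the least size of a cofinal subset of $([\theta]^{\omega},\subseteq)$.
\begin{itemize}
\item In ZFC there is a $(\theta,\theta)$-good set for every uncountable $\theta$ below the first weakly inaccessible with $\cov(\omega,\theta)=\theta$ (Theorem~\ref{zfc}). These cardinals provably include the singular cardinal $\aleph_{\omega_{\omega_1}}$.
\item A $(\theta,\lambda)$-good set can be added by ccc forcing if and only if at least one of $\theta,\lambda$ has uncountable cofinality (Theorem~\ref{forcing}). So cwH can first fail at $\aleph_\omega$.
\item Under CH, for $\theta=\theta^{\aleph_0}$, the nonexistence of a $(\theta,\theta)$-good set is equivalent to an ultrafilter extension property (Theorem~\ref{char}). Under GCH and below the first measurable, the good pairs are exactly $(\theta,\theta)$ for $\theta$ of uncountable cofinality and not weakly compact, and $(\lambda^+,\lambda)$ for $\cf\lambda=\omega$ (Theorem~\ref{gch}).
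\end{itemize}

These results bear on all four questions that close the 1994 version of \cite{BL}. Theorem~\ref{forcing} answers the first, which concerns $\cf\theta=\omega$, positively. The second asks for a $(\theta,\lambda)$-good set with $\lambda<\theta\le\lambda^{\aleph_0}$ when $\cf\lambda=\omega$. We obtain one in ZFC when $\lambda$ is a strong limit below the first weakly inaccessible, and under GCH for all $\lambda$ below the first measurable. The special case $\theta=\omega_2$ of Theorem~\ref{zfc} answers the third positively, and hence the fourth negatively.

We begin with some general lemmas. Parts (b) and (c) of the first are essentially in \cite{LL}. Each part has a mirror image, with the factors exchanged.

\begin{Lemma}\label{basic}
\begin{enumerate}
\item[(a)] If $Z$ is not separated and $f\in\omega^A$, then there are $b\in B$ and a countable $N\subseteq A$ such that for no $g$ do $f,g$ separate $Z$ on $N\times\{b\}$.
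\item[(b)] If $Z$ is not separated on $A\times Q$, then it is not separated on $P\times Q$ for some $P$ with $|P|\le(|Q|+\aleph_0)^{\aleph_0}$.
\item[(c)] If $A=\bigcup_{k<\omega}A_k$, $B=\bigcup_{k<\omega}B_k$, and $Z$ is separated on each $A_k\times B$ and each $A\times B_k$, then $Z$ is separated.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For some $b$ there are infinitely many $n$ with $\pt ambn\in Z$ for some $a$ and some $m\ge f(a)$, since otherwise we could define a $g$ that separates $Z$ together with $f$. Let $N$ contain one such $a$ for each such $n$.

(b) Consider the sequences $\langle(m_k,b_k,n_k):k<\omega\rangle$ from $\omega\times Q\times\omega$ for which some $a$ has $\pt a{m_k}{b_k}{n_k}\in Z$ for all $k$. Put one such $a$ into $P$ for each sequence. Given $g$, the mirror image of the proof of (a) produces such a sequence with $m_k\ge k$ and $n_k\ge g(b_k)$. Its representative in $P$ shows that no $f$ works with $g$ on $P\times Q$.

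(c) Let $f_k\in\omega^A$ and $g_k\in\omega^B$ separate $Z$ on both $A_k\times B$ and $A\times B_k$. Put $f(a)=\max_{i\le k}f_i(a)$, where $k$ is least with $a\in A_k$, and define $g$ likewise. A pair $(a,b)$ is handled by $f_i,g_i$, where $i$ is the smaller of its two indices.
\end{proof}

\begin{Lemma}\label{upgrade}
If $\theta$ is uncountable, $\cov(\omega,\theta)=\theta$, and there is a $\theta$-critical set, then there is a $(\theta,\theta)$-good set.
\end{Lemma}

\begin{proof}
Let $Z$ be $\theta$-critical, and let $\mathcal N$ be a cofinal family of at most $\theta$ countable subsets of $A$. Put $B'=\mathcal N\times B$. Let $Z'$ consist of the points $\pt am{(N,b)}n$ with $a\in N$ and $\pt ambn\in Z$. By Lemma~\ref{basic}(a), $Z'$ is not separated. It is separated on $A\times Q'$ whenever $|Q'|<\theta$, since that part of $Z'$ involves fewer than $\theta$ elements of $A$ and of $B$. Also, if $Z$ is separated on $P\times B$, then $Z'$ is separated on $P\times B'$. So the mirror image of this operation, applied to $Z'$, gives a set with both separation properties. That set is not separated, so both of its index sets have size $\theta$.
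\end{proof}

\begin{Lemma}\label{cofomega}
Suppose that $\omega=\cf\lambda<\lambda$ and $\mu^{\aleph_0}<\lambda$ for all $\mu<\lambda$. Suppose that $|B|\le\lambda$ and that $Z$ is not separated, but is separated on $P\times Q$ whenever $|P|,|Q|<\lambda$. Then there is a $(\theta,\lambda)$-good set for some $\theta$ with $\lambda<\theta\le\lambda^{\aleph_0}$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{basic}(b), $Z$ is separated on $A\times Q$ and on $P\times B$ whenever $|P|,|Q|<\lambda$. By (c), it is separated on $P\times B$ whenever $|P|\le\lambda$. Take $P$ of least size $\theta$ such that $Z$ is not separated on $P\times B$. Then $\lambda<\theta\le\lambda^{\aleph_0}$, and the restriction of $Z$ to $P\times B$ is good.
\end{proof}

The next construction is standard; compare \cite{LL,EGKTT}.

\begin{Lemma}\label{space}
If there is a $(\theta,\lambda)$-good set, then there is a zero-dimensional Moore space of size $\theta$ that is ${<}\theta$-cwH but not cwH, and all of whose subspaces of size less than $\theta$ are metrizable.
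\end{Lemma}

\begin{proof}
Let $Z$ be good. Choose $f_0,g_0$ so that, for each $a$, the value $f_0(a)$ together with some $g$ separates $Z$ on $\{a\}\times B$, and symmetrically for each $b$. Delete the points with $m<f_0(a)$ or $n<g_0(b)$. This does not affect separation on any rectangle, and it leaves only finitely many points for each pair $(a,b)$.

Let $Y$ be the disjoint union of $A$, $B$ and $Z$, with the points of $Z$ isolated. The basic neighborhoods of $a\in A$ are
\[U(a,k)=\{a\}\cup\{\pt ambn\in Z:m\ge k\},\]
and those of $b\in B$ are defined symmetrically. These sets are clopen and $Y$ is $T_1$. The covers consisting of all $U(\cdot,k)$ and all singletons of $Z$ form a development. A set $P\cup Q\subseteq A\cup B$ has a disjoint open expansion exactly when $Z$ is separated on $P\times Q$. Hence $Y$ is ${<}\theta$-cwH but not cwH. A subspace of size less than $\theta$ is a topological sum of isolated points and subspaces of sets $U(\cdot,k)$, so it is metrizable.
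\end{proof}

Except in Section~\ref{sforcing}, our good sets come from integer-valued functions, as follows. For $a\in\omega^X$ write $[a\le m]=\{x\in X:a(x)\le m\}$. For $A,B\subseteq\omega^X$ and an ideal $J$ on $X$, let
\[Z(A,B,J)=\{\pt ambn:[a\le m]\cap[b\le n]\in J\}.\]

\begin{Lemma}\label{functions}
Functions $f,g$ separate $Z(A,B,J)$ if and only if $[a\le f(a)]\cap[b\le g(b)]\notin J$ for all $a\in A$ and $b\in B$. If $\theta$ is uncountable and $X$ is not a union of fewer than $\theta$ members of $J$, then $Z(A,B,J)$ is separated on $P\times Q$ whenever $|P|,|Q|<\theta$.
\end{Lemma}

\begin{proof}
The first assertion is immediate. For the second, choose $x$ outside all the sets $[a\le m]\cap[b\le n]$ that belong to $J$, where $a\in P$ and $b\in Q$. Put $f(a)=a(x)$ and $g(b)=b(x)$.
\end{proof}

\section{$(\theta,\theta)$-good sets and incompactness at singulars, in ZFC}

We use four published results of ZFC.
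\begin{enumerate}
\item[(F1)] (Todor\v cevi\'c \cite[\S9.1]{T}) For every infinite regular $\mu$ there is $d:[\mu^+]^2\to\mu$ such that, for $\beta<\alpha<y<\mu^+$ and $\zeta<\mu$,
\begin{align}
d(\beta,y)&\le\max\{d(\beta,\alpha),d(\alpha,y)\},\label{tr}\\
d(\beta,\alpha)&\le\max\{d(\beta,y),d(\alpha,y)\},\label{sub}\\
|\{\gamma<\alpha&:d(\gamma,\alpha)\le\zeta\}|<\mu.\label{small}
\end{align}
\item[(F2)] (Shelah \cite[Ch.~II]{S94}) Every singular $\mu$ carries a scale. That is, there are regular uncountable cardinals $\mu_j$, $j<\cf\mu$, increasing to $\mu$, and a sequence $\langle h_\alpha:\alpha<\mu^+\rangle$ that is increasing and cofinal in $\prod_j\mu_j$ modulo bounded sets.
\item[(F3)] (Shelah \cite[\S3]{S93}) For uncountable $\theta$, the set $[\theta]^\omega$ has a stationary subset of size $\cov(\omega,\theta)$.
\item[(F4)] (Shelah \cite{S94}; see \cite[\S7]{AM}) If $\delta<\aleph_\delta$ is a limit ordinal, then $([\aleph_\delta]^{|\delta|},\subseteq)$ has cofinality less than $\aleph_{|\delta|^{+4}}$.
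\end{enumerate}

The main work is in the next lemma. Its proof descends through smaller and smaller regular cardinals, in the spirit of Ulam's proof that successor cardinals are not measurable and of the decomposability arguments in \cite{KP}. There is no ultrafilter here, so the finitely many cardinals that matter have to be handled simultaneously.

\begin{Lemma}\label{matrix}
Let $\theta$ be uncountable, with no weakly inaccessible cardinal $\le\theta$. There are a club $\mathcal C\subseteq[\theta]^\omega$, functions $a_M\in\omega^\theta$ for $M\in\mathcal C$, and a family $B\subseteq\omega^\theta$ of size at most $\theta$ with the following property. For every stationary $S\subseteq\mathcal C$ and every $n<\omega$ there is $b\in B$ such that
\[\forall m<\omega\ \exists M\in S\quad[a_M\le n]\cap[b\le m]\subseteq M.\]
\end{Lemma}

\begin{proof}
Every regular uncountable $\lambda\le\theta$ is a successor. Whenever such a $\lambda$ is under discussion, we write $\lambda=\mu^+$ and $\sigma=\sigma(\lambda)=\cf\mu$. Fix a map $d=d_\lambda$ into $\sigma$ as follows. If $\mu$ is regular, take it from (F1). If $\mu$ is singular, fix a scale, and for $\alpha<y<\lambda$ let $d(\alpha,y)$ be the least $j$ such that $h_\alpha(i)<h_y(i)$ for all $i\ge j$. In both cases (\ref{tr}) holds. Put $d(\alpha,y)=0$ for $y\le\alpha$.

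A \emph{step} from $\lambda$ is one of the following maps:
\begin{itemize}
\item $y\mapsto d(\alpha,y)$ from $\lambda$ to $\sigma$, where $\alpha<\lambda$, provided that $\sigma>\omega$;
\item $y\mapsto h_y(j)$ from $\lambda$ to $\mu_j$, where $j<\sigma$, provided that $\mu$ is singular.
\end{itemize}
Each step leads to a smaller regular uncountable cardinal. For every ordinal $\beta\le\theta$ of uncountable cofinality, fix an increasing cofinal $c_\beta:\cf\beta\to\beta$. Define $\pi^\beta:\theta\to\cf\beta$ by $\pi^\beta(y)=\min\{\zeta:c_\beta(\zeta)\ge y\}$ for $y<\beta$, and $\pi^\beta(y)=0$ otherwise. List as
\[\pi_\iota:\theta\to\lambda_\iota\qquad(\iota<\theta)\]
all maps obtained by following some $\pi^\beta$ with finitely many steps. Let $\mathcal C$ be a club each of whose members is $N\cap\theta$ for a countable $N\prec H(\chi)$ containing $\theta$ and all these choices, where $\chi$ is large and regular.

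For $M\in\mathcal C$ put $s_M(\kappa)=\sup(M\cap\kappa)$. Let $G_M(\lambda)$ be the set of $y$ with $s_M(\lambda)\le y<\lambda$ such that
\begin{itemize}
\item $d(\alpha,y)<s_M(\sigma)$ for all $\alpha\in M\cap\lambda$, and
\item if $\mu$ is singular, $h_y(j)<s_M(\mu_j)$ for all $j\in M\cap\sigma$.
\end{itemize}
The first clause is automatic when $\sigma=\omega$.

\medskip\noindent\textbf{Claim 1.} If $y\in\theta\setminus M$, then $\pi_\iota(y)\in G_M(\lambda_\iota)$ for some $\iota\in M$.

\smallskip
Write $M=N\cap\theta$, and let $\beta\le\theta$ be the least ordinal of $N$ above $y$. Since $N\cap[y,\beta)=\emptyset$, the ordinal $\beta$ has uncountable cofinality, and $c_\beta(\zeta)<y$ for all $\zeta\in M\cap\cf\beta$. Thus $\pi^\beta(y)\ge s_M(\cf\beta)$. So there is $\iota\in M$ with $\pi_\iota(y)\ge s_M(\lambda_\iota)$. Choose one for which $\lambda_\iota$ is least. If $\pi_\iota(y)\notin G_M(\lambda_\i%
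\ota)$, then composing $\pi_\iota$ with a step in $N$ contradicts this choice. This proves Claim 1.

\medskip
Enumerate $M=\{\iota^M_k:k<\omega\}$. Put $a_M(y)=0$ for $y\in M$. For $y\notin M$, let $k$ be least such that $\iota=\iota^M_k$ is as in Claim 1, and put
\[a_M(y)=\begin{cases}k&\text{if }\lambda_\iota>\omega_1,\\ \max\{k,\ d_{\omega_1}(s_M(\omega_1),\pi_\iota(y))\}&\text{if }\lambda_\iota=\omega_1.\end{cases}\]
For each $\delta<\theta$ of cofinality $\omega$, fix an increasing sequence $\langle\delta_l:l<\omega\rangle$ cofinal in $\delta$. Let $\ell_\delta(x)=\min\{l:x<\delta_l\}$ for $x<\delta$, and $\ell_\delta(x)=0$ for $x\ge\delta$. Call a function from $\lambda$ to $\omega$ \emph{simple} if it has one of the forms
\[\ell_\delta,\qquad \ell_\delta\circ d_\lambda(\beta,\cdot),\qquad d_{\omega_1}(\beta,\cdot)\ \ (\text{if }\lambda=\omega_1).\]
Let $B$ consist of all pointwise maxima of finitely many functions $\varphi\circ\pi_\iota$, with $\varphi$ simple on $\lambda_\iota$. Then $|B|\le\theta$.

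Now let $S$ and $n$ be given. By pressing down, we may assume that for each $k\le n$ the value $\iota^M_k=\iota_k$ is the same for all $M\in S$. Let $\Lambda=\{\lambda_{\iota_k}:k\le n\}$. Put $H_M(\lambda)=G_M(\lambda)$ for $\lambda>\omega_1$, and
\[H_M(\omega_1)=\{y\in G_M(\omega_1):d_{\omega_1}(s_M(\omega_1),y)\le n\}.\]
For $M\in S$ we have
\begin{equation}\label{cover}
[a_M\le n]\setminus M\subseteq\bigcup_{k\le n}\pi_{\iota_k}^{-1}\bigl[H_M(\lambda_{\iota_k})\bigr].
\end{equation}

\medskip\noindent\textbf{Claim 2.} There are simple functions $\varphi_\lambda$, $\lambda\in\Lambda$, such that for every $m$ some $M\in S$ has $\varphi_\lambda>m$ on $H_M(\lambda)$ for all $\lambda\in\Lambda$.

\smallskip
By (\ref{cover}), Claim 2 finishes the proof, with $b=\max_{k\le n}\varphi_{\lambda_{\iota_k}}\circ\pi_{\iota_k}$.

We prove Claim 2 by a finite recursion. At each stage we have a finite set $K$ of regular cardinals with $\omega\in K$, a set $\Lambda'\subseteq\Lambda$, and for each $\nu\in\Lambda'$ a map $\varphi_\nu:\nu\to\kappa_\nu$ with $\kappa_\nu\in K$. Say that $M\in S$ \emph{exceeds} $w\in\prod K$ if
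\begin{itemize}
\item $s_M(\kappa)>w(\kappa)$ for all $\kappa\in K$, and
\item for all $\nu\in\Lambda'$, the image $\varphi_\nu[H_M(\nu)]$ is a bounded subset of $\kappa_\nu\setminus w(\kappa_\nu)$.
\end{itemize}
If $M$ exceeds $w$, it exceeds everything pointwise below $w$. We maintain the following condition.
\begin{enumerate}
\item[$(*)$] Every $w\in\prod K$ is exceeded by some $M\in S$, and $\nu,\sigma(\nu)\in K$ for all $\nu\in\Lambda\setminus\Lambda'$.
\end{enumerate}
We start with $K=\{\omega\}\cup\Lambda\cup\{\sigma(\nu):\nu\in\Lambda\}$ and $\Lambda'=\emptyset$. Then $(*)$ holds because $S$ is cofinal in $[\theta]^\omega$.

Suppose that $\lambda=\max K>\omega$. Write the members of $\prod K$ as $(v,\gamma)$, with $v\in\prod(K\setminus\{\lambda\})$ and $\gamma<\lambda$. The number of possible $v$ is $\max(K\setminus\{\lambda\})\le\mu$.

\medskip\noindent\emph{First half of the stage.} If $\lambda\in\Lambda$, we define $\varphi_\lambda$ and add $\lambda$ to $\Lambda'$, leaving $K$ unchanged. For each $(v,\gamma)$, choose $M(v,\gamma)$ exceeding it.

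\smallskip\noindent\emph{Case 1: $\mu$ is regular.} For $M=M(v,\gamma)$ there are $\alpha=\alpha(v,\gamma)\in[\gamma,\lambda)$ and $\zeta=\zeta(v,\gamma)\in[v(\mu),\mu)$ such that
\[y\ge\alpha\ \text{ and }\ d(\alpha,y)\le\zeta\qquad\text{for all }y\in H_M(\lambda).\]
Indeed, if $\mu>\omega$, take $\alpha\in M\cap\lambda$ above $\gamma$ and $\zeta=s_M(\mu)$. If $\mu=\omega$, take $\alpha=s_M(\omega_1)$ and $\zeta=\max\{n,v(\omega)\}$.

For each $v$, fix an unbounded $\Gamma_v\subseteq\lambda$ on which $\zeta(v,\gamma)$ has a constant value $\zeta_v$. Let $E_v$ be the set of $\beta<\lambda$ such that $d(\beta,\alpha(v,\gamma))\le\zeta_v$ for all sufficiently large $\gamma\in\Gamma_v$. Then $|E_v|<\mu$. Otherwise a single large $\gamma$ would serve for $\mu$ many $\beta<\gamma$, contrary to (\ref{small}). Choose $\beta\in\lambda\setminus\bigcup_vE_v$, and put $\varphi_\lambda=d(\beta,\cdot)$ and $\kappa_\lambda=\mu$.

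Given $(v,\gamma_0)$, take $\gamma\in\Gamma_v$ above $\gamma_0$ and $\beta$ such that $\eta=d(\beta,\alpha(v,\gamma))>\zeta_v$. By (\ref{tr}) and (\ref{sub}), $d(\beta,y)=\eta$ for every $y\in H_{M(v,\gamma)}(\lambda)$. Since $\eta>v(\mu)$, the set $M(v,\gamma)$ exceeds $(v,\gamma_0)$ in the new sense.

\smallskip\noindent\emph{Case 2: $\mu$ is singular and $\sigma=\omega$.} Every $y\in H_M(\lambda)$ has $h_y(j)<s_M(\mu_j)<\mu_j$ for all $j<\omega$. As the scale is increasing and cofinal, $H_M(\lambda)$ is a bounded subset of $\lambda\setminus s_M(\lambda)$. Let $\varphi_\lambda$ be the identity and $\kappa_\lambda=\lambda$.

\smallskip\noindent\emph{Case 3: $\mu$ is singular and $\sigma>\omega$.} For each $(v,\gamma)$, choose $j\in M(v,\gamma)\cap\sigma$ with $j\ge v(\sigma)$. For each $v$, fix an unbounded $\Gamma_v\subseteq\lambda$ on which $j$ and $s_{M(v,\gamma)}(\mu_j)$ have constant values $j_v$ and $\zeta_v<\mu_{j_v}$. There are fewer than $\mu$ possible $v$. Hence $\sup\{\zeta_v:j_v=j\}<\mu_j$ for all large $j$. So there are $\beta<\lambda$ and $j^*<\sigma$ such that $\zeta_v\le h_\beta(j_v)$ whenever $j_v\ge j^*$. Put $\varphi_\lambda=d(\beta,\cdot)$ and $\kappa_\lambda=\sigma$.

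Given $(v,\gamma_0)$, we may increase $v$ so that $v(\sigma)\ge j^*$. Take $\gamma\in\Gamma_v$ above $\gamma_0$ and $\beta$. Let $M=M(v,\gamma)$, and take $\alpha\in M\cap\lambda$ above $\gamma$. If $y\in H_M(\lambda)$, then $\beta<\alpha<y$ and $h_y(j_v)<\zeta_v\le h_\beta(j_v)$. Together with (\ref{tr}), this gives
\[v(\sigma)\le j_v<d(\beta,y)\le\max\{d(\beta,\alpha),s_M(\sigma)\}<\sigma.\]
The upper bound does not depend on $y$. So $M$ exceeds $(v,\gamma_0)$ in the new sense.

\medskip\noindent\emph{Second half of the stage.} We remove $\lambda$ from $K$. Choose anew $M(v,\gamma)$ exceeding $(v,\gamma)$. Since $\lambda$ is regular, for each $\gamma<\lambda$ there is $\gamma^*<\lambda$ such that
\[\varphi_\nu[H_{M(v,\gamma)}(\nu)]\subseteq[\gamma,\gamma^*)\]
for all $v$ and all $\nu\in\Lambda'$ with $\kappa_\nu=\lambda$. Let $\delta<\lambda$ have cofinality $\omega$ and be closed under $\gamma\mapsto\gamma^*$. For these $\nu$, replace $\varphi_\nu$ by $\ell_\delta\circ\varphi_\nu$ and $\kappa_\nu$ by $\omega$. Then $M(v,\delta_{v(\omega)})$ exceeds $v$. All members of $\Lambda\setminus\Lambda'$ are below $\lambda$, so $(*)$ holds for $K\setminus\{\lambda\}$.

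\medskip
After finitely many stages, $K=\{\omega\}$ and $\Lambda'=\Lambda$, and each $\varphi_\nu$ is simple. Applying $(*)$ with $w(\omega)=m+1$ gives Claim 2.
\end{proof}

\begin{Theorem}\label{zfc}
Let $\theta$ be uncountable, with no weakly inaccessible cardinal $\le\theta$. If $\cov(\omega,\theta)=\theta$, then there is a $(\theta,\theta)$-good set.
\end{Theorem}

\begin{proof}
Apply Lemma~\ref{matrix}. By (F3), take a stationary $\mathcal S\subseteq\mathcal C$ of size $\theta$. Let $A=\{a_M:M\in\mathcal S\}$, and let $J$ be the ideal of countable subsets of $\theta$. Given $f$ and $g$, the map $M\mapsto f(a_M)$ has a constant value $n$ on a stationary set $S$. Take $b$ from the lemma and put $m=g(b)$. For some $M\in S$, the set $[a_M\le f(a_M)]\cap[b\le g(b)]$ is countable. By Lemma~\ref{functions}, $Z(A,B,J)$ is $\theta$-critical. Now apply Lemma~\ref{upgrade}.
\end{proof}

\begin{Corollary}\label{singular}
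In ZFC there is a Moore space of singular cardinality $\theta=\aleph_{\omega_{\omega_1}}$ that is ${<}\theta$-cwH but not cwH, and all of whose smaller subspaces are metrizable. There is such a space for $\theta=\aleph_{\omega_1}$ if $\cov(\omega,\aleph_{\omega_1})=\aleph_{\omega_1}$.
\end{Corollary}

\begin{proof}
Let $\theta=\aleph_{\omega_{\omega_1}}$, and let $\xi$ be a countable limit ordinal. Apply (F4) with $\delta=\omega_\xi$ and with $\delta=\xi$. This gives
\[\cov(\omega,\aleph_{\omega_\xi})\le\cf\bigl([\aleph_{\omega_\xi}]^{\aleph_\xi},\subseteq\bigr)\cdot\cov(\omega,\aleph_\xi)<\theta.\]
Every countable subset of $\theta$ lies in some $\aleph_{\omega_\xi}$, so $\cov(\omega,\theta)=\theta$. Both cardinals in the statement lie below the first fixed point of the aleph function. Apply Theorem~\ref{zfc} and Lemma~\ref{space}.
\end{proof}

\begin{Corollary}\label{q2}
Let $\omega=\cf\lambda<\lambda$, with no weakly inaccessible cardinal below $\lambda$. If $\mu^{\aleph_0}<\lambda$ for all $\mu<\lambda$, then there is a $(\theta,\lambda)$-good set for some $\theta$ with $\lambda<\theta\le\lambda^{\aleph_0}$.
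\end{Corollary}

\begin{proof}
Apply Lemma~\ref{matrix} to $\lambda$, and form $Z(A,B,J)$ as in Theorem~\ref{zfc}, with $\mathcal S=\mathcal C$. This set satisfies the hypotheses of Lemma~\ref{cofomega}.
\end{proof}

The restriction on weakly inaccessible cardinals cannot simply be dropped. If $\theta$ is real-valued measurable, there is no $\theta$-critical set, by the measure argument familiar from \cite{N}. Indeed, let $A=B=\theta$, and let $f_\gamma,g_\gamma$ separate $Z$ on $\gamma\times\gamma$. Choose $f(a)$ so that $\{\gamma>a:f_\gamma(a)\le f(a)\}$ has measure greater than $1/2$, and choose $g(b)$ likewise. Then $f,g$ separate $Z$.

\section{Forcing good sets at countable cofinality}\label{sforcing}

Brendle and LaBerge force $(\theta,\lambda)$-good sets by adding a generic bound for each small subfamily of a generic family of functions. They assume that $\cf\theta>\omega$, together with a condition on $\lambda$. The following symmetric version of their idea needs neither assumption.

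\begin{Theorem}\label{forcing}
Let $\lambda\le\theta$ be infinite. If $\cf\theta=\cf\lambda=\omega$, then there is no $(\theta,\lambda)$-good set. Otherwise, some ccc partial order adds one.
\end{Theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{basic}(c). For the second, let $A$ and $B$ be disjoint sets of sizes $\theta$ and $\lambda$. Let $\mathcal R$ consist of the rectangles $P\times B$ with $|P|<\theta$ and $A\times Q$ with $|Q|<\lambda$. A condition $p$ consists of finite sets $A_p\subseteq A$, $B_p\subseteq B$ and $\mathcal R_p\subseteq\mathcal R$, whose disjoint union is its \emph{support}, together with functions
\[c:A_p\times B_p\to\omega,\qquad f:\mathcal R_p\times A_p\to\omega,\qquad g:\mathcal R_p\times B_p\to\omega.\]
We require that $c(a,b)\le\max\{f(R,a),g(R,b)\}$ whenever $a\in A_p$, $b\in B_p$ and $(a,b)\in R\in\mathcal R_p$. Conditions are ordered by extension.

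Suppose that $p$ and $q$ agree on the intersection of their supports. Call a pair \emph{new} if one member lies only in the support of $p$ and the other only in that of $q$. Put $c=0$ on new pairs. On new pairs let $f$ and $g$ take a value larger than every value of $c$. A triple $(a,b,R)$ that lies in neither support contains a new pair, so this defines a common extension. We also have the following freedom.
\begin{enumerate}
\item[$(\dagger)$] If $(a,b)$ is new and belongs to no $R\in\mathcal R_p\cap\mathcal R_q$, then $c(a,b)$ may be prescribed arbitrarily.
\end{enumerate}
This is because every relevant $R$ containing $(a,b)$ then forms a new pair with $a$ or with $b$.

By the $\Delta$-system lemma, the partial order is ccc. Any element can be added to the support of a condition, so the generic gives a total $c:A\times B\to\omega$. Let
\[Z=\{\pt ambn:m,n<c(a,b)\}.\]
This set is separated on each $R\in\mathcal R$ by $f(R,\cdot)$ and $g(R,\cdot)$. By the ccc, every subset of $A$ of size less than $\theta$ in the extension is covered by such a subset from the ground model. The same holds for $B$ and $\lambda$.

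It remains to see that $Z$ is not separated. The argument does not use $\lambda\le\theta$, so by symmetry we may assume that $\cf\lambda>\omega$. Suppose that $p$ forces $c(a,b)\le\max\{\dot f(a),\dot g(b)\}$ for all $a$ and $b$. Recursively choose $b_\xi\in B$ and $p_\xi\le p$ for $\xi<\omega_1$ so that:
\begin{itemize}
\item $b_\xi\in B_{p_\xi}$ and $p_\xi$ decides $\dot g(b_\xi)$;
\item for all $\eta<\xi$, the point $b_\xi$ lies outside $B_{p_\eta}$ and outside every $Q$ with $A\times Q\in\mathcal R_{p_\eta}$.
\end{itemize}
Pass to an uncountable subfamily whose supports form a $\Delta$-system and whose members have the same restriction $r$ to the root. Discard its first member. Then no remaining $b_\xi$ lies in $B_r$, or in any $Q$ with $A\times Q\in\mathcal R_r$.

Choose $a\in A\setminus A_r$ outside the finitely many $P$ with $P\times B\in\mathcal R_r$. Let $q\le r$ decide $\dot f(a)$, with $a\in A_q$. For some remaining $\xi$, the supports of $p_\xi$ and $q$ meet exactly in the root. By $(\dagger)$, they have a common extension in which $c(a,b_\xi)$ exceeds both decided values. This is a contradiction.
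\end{proof}

In particular, it is consistent that some non-cwH Moore space of size $\aleph_\omega$ has all of its smaller subspaces metrizable. By Lemma~\ref{basic}(b) and (c), there is no $\aleph_\omega$-critical set under CH.

\section{Characterizing good sets}

\begin{Definition}
$U(\theta)$ is the following statement. Let $\mathcal A$ be a $\sigma$-algebra of subsets of a set $X$, with $|\mathcal A|\le\theta$. Let $I\subseteq\mathcal A$ be such that $X$ is not covered by fewer than $\theta$ members of $I$. Then there is a countably complete ultrafilter on $\mathcal A$ that is disjoint from $I$.
\end{Definition}

The next lemma turns a failure of $U(\theta)$ into a family of integer-valued functions. We write $\limsup_iL_i$ for the set of points that belong to infinitely many $L_i$.

\begin{Lemma}\label{extract}
Assume CH. Let $\mathcal A$ be a $\sigma$-algebra on a nonempty set $X$, let $I\subseteq\mathcal A$, and suppose that no countably complete ultrafilter on $\mathcal A$ is disjoint from $I$. Let $J$ be the $\sigma$-ideal on $X$ generated by $I$. Then there is $A\subseteq\omega^X$ with $|A|\le|\mathcal A|^{\aleph_0}$ such that, for every $f:A\to\omega$, there are $n<\omega$ and $a_i\in A$, $i<\omega$, with
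\[f(a_i)=n\ \text{ for all }i\qquad\text{and}\qquad\limsup_i\,[a_i\le n]\in J.\]
\end{Lemma}

\begin{proof}
Let $\Pi$ be the set of maps $X\to2^\omega$ whose coordinates are characteristic functions of members of $\mathcal A$. By CH, identify $2^\omega$ with $\omega_1$. Take $d:[\omega_1]^2\to\omega$ from (F1), and put $d(\alpha,y)=0$ for $y\le\alpha$.

Let $\mathcal C$ be the club of countable $M\subseteq\Pi\cup\omega_1$ such that $M\cap\Pi\ne\emptyset$ and $\delta_M=M\cap\omega_1$ is an ordinal. Enumerate $M\cap\Pi=\{\pi^M_k:k<\omega\}$. Combining the coordinates of all the $\pi^M_k$ gives a map $\pi_M\in\Pi$ whose fibers refine the fibers of each $\pi^M_k$. Let
\[G_M=\{x\in X:\pi(x)<\delta_M\text{ for all }\pi\in M\cap\Pi\}.\]
For $t<\omega_1$ define
\[a_{M,t}(x)=\begin{cases}d(\pi_M(x),t)&\text{if }x\in G_M,\\ \max\{k,\ d(\delta_M,\pi^M_k(x))\}&\text{if $k$ is least with }\pi^M_k(x)\ge\delta_M.\end{cases}\]
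Let $A$ be the set of all these functions.

Let $f$ be given. For each $M$, choose an uncountable $T_M\subseteq\omega_1$ on which $f(a_{M,t})$ has a constant value $n_M$. Thin it out so that the finite sets
\[\{y<t:d(y,t)\le n_M\}\qquad(t\in T_M)\]
form a $\Delta$-system, with root $R_M$. The \emph{cells} of $M$ are those fibers $\pi_M^{-1}\{y\}$, $y\in R_M$, that are not in $J$. Press down to find a stationary $S\subseteq\mathcal C$ on which $n_M=n$, the maps $\pi^M_k=\pi_k$ for $k\le n$, and the number $r$ of cells are all constant. List the cells of $M\in S$ as $C^q_M$, $q<r$.

Let $\mathcal D$ be an ultrafilter on $S$ that contains $\{M\in S:z\in M\}$ for every $z\in\Pi\cup\omega_1$. For $q<r$ put
\[\mathcal U_q=\{E\in\mathcal A:\{M\in S:C^q_M\subseteq E\}\in\mathcal D\}.\]
If some member of $M\cap\Pi$ has the characteristic function of $E$ as a coordinate, then $C^q_M$ is contained in $E$ or disjoint from $E$. So $\mathcal U_q$ is an ultrafilter on $\mathcal A$. It is disjoint from $I$, because cells are not in $J$. By hypothesis it is not countably complete, so it contains a decreasing sequence with empty intersection. Taking unions over $q<r$, we get a decreasing sequence $\langle E_i:i<\omega\rangle$ with empty intersection whose terms belong to every $\mathcal U_q$. (If $r=0$, let $E_i=\emptyset$.)

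Using $\mathcal D$, choose $M_i\in S$ recursively so that every cell of $M_i$ is contained in $E_i$, and so that $\delta_{M_j},\pi_{M_j}\in M_i$ for all $j<i$. Let $\delta=\sup_i\delta_{M_i}$. Choose $t_i\in T_{M_i}$ above $\delta$ with
\[\{y<\delta:d(y,t_i)\le n\}\subseteq R_{M_i},\]
and put $a_i=a_{M_i,t_i}$. Let $N\in J$ be the union of those fibers $\pi_{M_i}^{-1}\{y\}$, for $i<\omega$ and $y\in R_{M_i}$, that belong to $J$.

Suppose that $x\notin N$ and $a_i(x)\le n$ for infinitely many $i$. If $x\notin G_{M_i}$ for such an $i$, then some $k\le n$ has $\delta_{M_i}\le\pi_k(x)$ and $d(\delta_{M_i},\pi_k(x))\le n$. The ordinals $\delta_{M_i}$ are distinct, so by (\ref{small}) this happens only finitely often. Hence the set of $i$ with $a_i(x)\le n$ and $x\in G_{M_i}$ is infinite.

Let $j<i$ both belong to this set. Since $\pi_{M_j}\in M_i$ and $x\in G_{M_i}$, we have $\pi_{M_j}(x)<\delta$. Since $x\in G_{M_j}$ and $a_j(x)\le n$, it follows that $\pi_{M_j}(x)\in R_{M_j}$. As $x\notin N$, the point $x$ lies in a cell of $M_j$, and so in $E_j$. Thus $x\in E_j$ for infinitely many $j$, which is impossible. Therefore $\limsup_i[a_i\le n]\subseteq N$.
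\end{proof}

For a sequence $L=\langle L_i:i<\omega\rangle$ of subsets of $X$, let $b_L(x)$ be the largest $i$ with $x\in L_i$, or $0$ if there is no largest such $i$. Then
\begin{equation}\label{bL}
L_i\cap[b_L\le m]\subseteq\limsup_jL_j\qquad\text{whenever }i>m.
\end{equation}

\begin{Theorem}\label{char}
Assume CH, and let $\theta=\theta^{\aleph_0}$ be infinite. The following are equivalent:
\begin{enumerate}
\item[(a)] there is a $(\theta,\theta)$-good set;
\item[(b)] there is a first countable Hausdorff space that is ${<}\theta$-cwH but not ${\le}\theta$-cwH;
\item[(c)] $U(\theta)$ fails.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) $\Rightarrow$ (b) This is Lemma~\ref{space}.

(b) $\Rightarrow$ (c) Let $D$ be a closed discrete set of size $\theta$ with no disjoint open expansion. Fix a decreasing local base $\langle V(a,m):m<\omega\rangle$ at each $a\in D$. Then
\[Z=\{\pt ambn:a,b\in D,\ a\ne b,\ V(a,m)\cap V(b,n)\ne\emptyset\}\]
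is $\theta$-critical. Let $X=\omega^D$, and let $\mathcal A$ be generated by the sets $\{x:x(a)=m\}$. Then $|\mathcal A|\le\theta^{\aleph_0}=\theta$. Let $I$ consist of the sets $\{x:x(a)\le m,\ x(b)\le n\}$ for $\pt ambn\in Z$. Fewer than $\theta$ of these sets do not cover $X$. A countably complete ultrafilter on $\mathcal A$ selects a value $f(a)$ for each coordinate $a$. If it were disjoint from $I$, then $f,f$ would separate $Z$.

(c) $\Rightarrow$ (a) Let $X$, $\mathcal A$ and $I$ witness the failure of $U(\theta)$. Take $J$ and $A$ from Lemma~\ref{extract}. Let $B$ consist of the functions $b_L$, where $L=\langle[a_i\le n]:i<\omega\rangle$ for some $n<\omega$ and some $a_i\in A$. Then $|A|,|B|\le\theta$, and $X$ is not a union of fewer than $\theta$ members of $J$. Given $f$ and $g$, take $n$ and $a_i$ from the lemma, and let $b=b_L$ be the corresponding member of $B$. By (\ref{bL}), $[a_i\le f(a_i)]\cap[b\le g(b)]\in J$ for $i>g(b)$. So $Z(A,B,J)$ is $\theta$-critical by Lemma~\ref{functions}, and Lemma~\ref{upgrade} applies.
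\end{proof}

Some hypothesis on the continuum is needed here. The Borel sets and the singletons show that $U(2^{\aleph_0})$ always fails, whereas (a) fails at a real-valued measurable continuum.

\begin{Theorem}\label{gch}
Assume GCH. Let $\lambda\le\theta$ be infinite, with no measurable cardinal $\le\theta$. There is a $(\theta,\lambda)$-good set if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\lambda=\theta$, $\cf\theta>\omega$, and $\theta$ is not weakly compact;
\item[(ii)] $\cf\lambda=\omega$ and $\theta=\lambda^+$.
\end{enumerate}
Consequently, the tightness of $F_\theta\times F_\lambda$ is $\min\{\theta,\lambda^{\aleph_0}\}$.
\end{Theorem}

\begin{proof}
Suppose that a good set exists. If $\lambda<\theta$, then $\theta\le\lambda^{\aleph_0}$ by Lemma~\ref{basic}(b), which gives (ii). If $\lambda=\theta$, then $\cf\theta>\omega$ by Lemma~\ref{basic}(c), so $U(\theta)$ fails by Theorem~\ref{char}. But a weakly compact $\theta$ satisfies $U(\theta)$. The required ultrafilter is described by $\theta$ many sentences of $L_{\omega_1\omega}$, and any fewer than $\theta$ of them are satisfied by a principal ultrafilter. So (i) holds.

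Assume (i). By Theorem~\ref{char}, it suffices to refute $U(\theta)$, which we do by the classical arguments. Let $\mathcal F$ be a family of $\theta$ maps, each from $\theta$ into a set of size less than $\theta$. By GCH, the singletons and all preimages under members of $\mathcal F$ generate a $\sigma$-algebra of size $\theta$. If $U(\theta)$ holds, this algebra carries a countably complete ultrafilter $\mathcal U$ that contains no singleton. Since there are no measurables below $\theta$, each member of $\mathcal F$ is constant on a set in $\mathcal U$. Put the maps $y\mapsto\min\{y,\beta\}$, $\beta<\theta$, into $\mathcal F$. Then every final segment of $\theta$ is in $\mathcal U$. The remaining members of $\mathcal F$ depend on the case.
\begin{itemize}
\item If $\theta$ is singular, include a map into $\cf\theta$ with bounded fibers. Then $\mathcal U$ contains a bounded set.
\item If $\theta=\mu^+$, fix injections $e_y:y\to\mu$. For each $\alpha<\theta$, include the map $y\mapsto e_y(\alpha)$, defined arbitrarily for $y\le\alpha$. Two of these maps have the same constant value, contrary to injectivity.
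\item If $\theta$ is inaccessible, fix a $\theta$-Aronszajn tree and a node $t_y$ on each level $y$. For each $\alpha$, include the map sending $y>\alpha$ to the predecessor of $t_y$ on level $\alpha$, again defined arbitrarily for $y\le\alpha$. The constant values form a cofinal branch.
\end{itemize}
Each case gives a contradiction.

Assume (ii). For $\lambda=\omega$, an unbounded subset of $\omega^\omega$ of size $\aleph_1$ gives a good set \cite{BL}. Otherwise, let $\langle\lambda_k:k<\omega\rangle$ increase to $\lambda$, and put $\ell(x)=\min\{k:x<\lambda_k\}$. Apply Lemma~\ref{extract} to $\mathcal A=\mathcal P(\lambda)$, with $I$ the set of singletons, to obtain a family $A_0$. Here $J$ is the ideal of countable sets. Let $A=\{\max\{a,\ell\}:a\in A_0\}$, and let $B$ consist of the functions in $\omega^\lambda$ that vanish outside some $\lambda_k$. Then $|B|=\lambda$.

Given $f$ and $g$, apply the conclusion of the lemma to $a\mapsto f(\max\{a,\ell\})$. The resulting sets $L_i=[\max\{a_i,\ell\}\le n]$ lie in $\lambda_n$, so $b_L\in B$. Moreover $\limsup_iL_i\in J$. By (\ref{bL}), $f,g$ do not separate $Z(A,B,J)$. Lemmas~\ref{functions} and~\ref{cofomega} now give a $(\lambda^+,\lambda)$-good set.

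Finally, $\min\{\theta,\lambda^{\aleph_0}\}$ bounds the tightness by Lemma~\ref{basic}(b). The reverse inequality follows from (ii) when $\cf\lambda=\omega$ and $\lambda<\theta$. In the other cases it follows from (i), applied to the successor cardinals $\le\lambda$.
\end{proof}

\section{Questions}

Corollary~\ref{singular} gives a singular cardinal outright, but at $\aleph_{\omega_1}$ it uses an instance of the covering hypothesis. As noted in \cite{BL}, that hypothesis can fail only if there are inner models with large cardinals.
\begin{enumerate}
\item[(1)] Does ZFC prove that there is an $(\aleph_{\omega_1},\aleph_{\omega_1})$-good set?
\end{enumerate}
Corollary~\ref{q2} covers $\lambda=\aleph_\omega$ when $2^{\aleph_0}<\aleph_\omega$. The following case of the second question of \cite{BL} is not settled here.
\begin{enumerate}
\item[(2)] If $2^{\aleph_0}>\aleph_\omega$, must there be a $(\theta,\aleph_\omega)$-good set for some $\theta>\aleph_\omega$?
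\end{enumerate}
Lemmas~\ref{matrix} and~\ref{extract} choose their countable sets in different ways, and we have not combined the two arguments.
\begin{enumerate}
\item[(3)] In Theorem~\ref{char}, can CH be weakened to the assumption that no weakly inaccessible cardinal is $\le2^{\aleph_0}$?
\end{enumerate}

\end{document}
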